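\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tT}{\tilde{\mathcal{T}}}

\begin{document}

\title{A short proof of joint ergodicity for piecewise monotone interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_0,\dots,T_k$ be piecewise monotone maps of $[0,1]$ with generating partitions of finite entropy, and let $T_i$ preserve a probability measure $\mu_i$ comparable to Lebesgue measure $\lambda$. Suppose that $h(T_0)<\dots<h(T_k)$, that $T_1,\dots,T_k$ satisfy a one-sided mixing condition, and that $T_0\times\dots\times T_k$ is ergodic. A theorem of Bergelson and Son states that then, for bounded measurable $f_0,\dots,f_k$,
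\[
\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}f_0(T_0^nx)\cdots f_k(T_k^nx)=\prod_{i=0}^k\int f_i\,d\mu_i\quad\text{in }L^2(\lambda).
\]
We derive it from the mean ergodic theorem and the Shannon--McMillan--Breiman theorem by a short count of boundary points. The proof needs no bounds on the densities of the $\mu_i$, which answers a question of Bergelson and Son. It also gives their theorem on joint mixing.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a measure preserving transformation of a probability space $(X,\cB,\mu)$, and write $T^nf$ for $f\circ T^n$. When $T$ is ergodic and $f\in L^2(\mu)$, von Neumann's theorem says that the averages $\frac1{N-M}\sum_{n=M}^{N-1}T^nf$ tend to $\int f\,d\mu$ in $L^2(\mu)$ as $N-M\to\infty$. Berend and Bergelson \cite{BeBe1,BeBe2} characterized the finite families of transformations that obey the corresponding law for products; later developments are surveyed in \cite{Ku}. Bergelson and Son \cite{BS1} allowed each transformation to have its own invariant measure.

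\begin{Definition}
Let $\nu,\mu_0,\dots,\mu_k$ be mutually equivalent probability measures on $(X,\cB)$, and let $T_i$ preserve $\mu_i$. The family $T_0,\dots,T_k$ is \emph{uniformly jointly ergodic} with respect to $(\nu;\mu_0,\dots,\mu_k)$ if all bounded measurable $f_0,\dots,f_k$ satisfy
\begin{equation}\label{eq:JE}
\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}T_0^nf_0\cdots T_k^nf_k=\prod_{i=0}^k\int f_i\,d\mu_i\quad\text{in }L^2(\nu).
\end{equation}
\end{Definition}

\begin{Remark}\label{rem:equiv}
If $\nu$ and $\nu'$ are equivalent probability measures, then $\nu(D_n)\to0$ if and only if $\nu'(D_n)\to0$. For uniformly bounded functions, $L^2$ convergence is the same as convergence in measure. Hence \eqref{eq:JE} is unaffected when $\nu$ is replaced by $\nu'$.
\end{Remark}

The main theorem of \cite{BS1} concerns maps of $X=[0,1]$, with its Borel $\sigma$-algebra $\cB$ and Lebesgue measure $\lambda$. Given a map $T$ and a partition $\cA$, put $\cA^n=\bigvee_{j=0}^{n-1}T^{-j}\cA$.

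\begin{Definition}
The class $\tT$ consists of the triples $(T,\mu,\cA)$ in which $\mu$ is a probability measure equivalent to $\lambda$, the map $T$ is $\mu$-preserving and ergodic, and $\cA$ is a finite or countable partition (mod $0$) of $[0,1]$ into intervals such that
\begin{enumerate}
\item $T$ is continuous and strictly monotone on the interior of each member of $\cA$;
\item the $\sigma$-algebras $\sigma(\cA^n)$ increase to $\cB$ (mod $0$);
\item $-\sum_{I\in\cA}\mu(I)\log\mu(I)<\infty$.
\end{enumerate}
The subclass $\cT$ consists of the triples for which $d\mu/d\lambda$ is bounded away from $0$ and $\infty$.
\end{Definition}

\begin{Definition}
A triple $(T,\mu,\cA)\in\tT$ has \emph{property B}, with constant $c>0$, if there is a sequence $b_m\to0$ such that
\begin{equation}\label{eq:B}
\mu(V\cap T^{-(l+m)}A)\le c\,\mu(V)\mu(A)+b_m
\qquad(l\ge1,\ m\ge0,\ V\in\sigma(\cA^l),\ A\in\cB).
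\end{equation}
It is \emph{$\alpha$-mixing} if one can take $c=1$. (Passing to the complement of $A$ then gives the usual two-sided bound.)
\end{Definition}

The purpose of this paper is to give a short proof of the following result, in which $h(T)$ is the Kolmogorov--Sinai entropy.

\begin{Theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $(T_i,\mu_i,\cA_i)\in\tT$ for $0\le i\le k$. Assume that
\begin{enumerate}
\item $(T_i,\mu_i,\cA_i)$ has property B for $1\le i\le k$;
\item $h(T_0)<h(T_1)<\dots<h(T_k)$;
\item $T_0\times\dots\times T_k$ is ergodic for $\mu_0\times\dots\times\mu_k$.
\end{enumerate}
Then \eqref{eq:JE} holds for all bounded measurable $f_0,\dots,f_k$ and every probability measure $\nu$ equivalent to $\lambda$.
\end{Theorem}

For the class $\cT$ this is \cite[Theorem 5.1]{BS1}. It applies, for example, to an ergodic interval exchange together with the Gauss map and finitely many $\beta$-transformations, provided that the entropies are distinct. Whether it extends to $\tT$ is \cite[Question 9.2]{BS1}. An almost everywhere version for averages over $[0,N)$ is proved in \cite{BS2}, under stronger, quantitative hypotheses.

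From \cite{BS1} we take the plan of using entropy and property B to bound $\nu(\bigcap_iT_i^{-n}A_i)$ asymptotically by a constant times $\prod_i\mu_i(A_i)$, and then removing the constant by ergodicity of the product. Both steps are carried out differently here.

In \cite{BS1} the bound comes from an induction that rewrites the intersection, at every stage, in terms of typical cylinders of the next map. This requires a comparison of the lengths of cylinders of two maps, and several error terms are carried along (Lemmas 5.3 and 5.4 there). We use instead one lemma about a single map $T$. Up to a small set, $T^{-n}A$ has at most about $e^{nh(T)}$ boundary points, and under property B it cannot concentrate on a set with exponentially fewer. Numbers of boundary points at most add under intersection, so the bound follows at once. Lengths never enter, which is why the densities may be unbounded. Counting the cylinders that straddle an endpoint is a known device: it occurs in \cite[Lemma 5.4]{BS1}, and arguments of this kind underlie the extension of Lochs' theorem by Dajani and Fieldsteel \cite{DF}.

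To remove the constant, \cite{BS1} passes to weak* limits of averaged diagonal measures, identifies them by uniqueness of the absolutely continuous invariant measure, and then applies the van der Corput lemma. We replace these three steps by one application of the bound to the square of an ergodic average. The principle that such an upper bound forces equidistribution goes back to Pyatetskii-Shapiro \cite{PS}, and the averaging over shifts that we use is the familiar first step in the proof of van der Corput's inequality.

The same lemma gives the joint mixing theorem \cite[Theorem 6.1]{BS1}, again for the larger class.

\begin{Theorem}[Theorem \ref{thm:mix}]\label{intro:mix}
Let $(T_i,\mu_i,\cA_i)\in\tT$, $0\le i\le k$, have strictly increasing entropies and be $\alpha$-mixing for $i\ge1$. If $T_0$ is mixing, then for all $B,A_0,\dots,A_k\in\cB$ and every probability measure $\nu$ equivalent to $\lambda$,
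\[
\lim_{n\to\infty}\nu(B\cap T_0^{-n}A_0\cap\dots\cap T_k^{-n}A_k)=\nu(B)\prod_{i=0}^k\mu_i(A_i).
\]
\end{Theorem}

Section \ref{sec:crit} proves the criterion that removes the constant, and Section \ref{sec:prep} proves the lemma on boundary points. Theorem \ref{intro:main} is deduced in Section \ref{sec:main}, and Theorem \ref{intro:mix} in Section \ref{sec:mix}. No result of \cite{BS1} is used in these proofs.

\section{A criterion for uniform joint ergodicity}\label{sec:crit}

In this section $(X,\cB)$ is an arbitrary measurable space. The statement below is \cite[Corollary 2.6]{BS1}; we prove it directly from von Neumann's theorem.

\begin{Theorem}\label{thm:crit}
Let $\nu,\mu_0,\dots,\mu_k$ be mutually equivalent probability measures, and let $T_i$ preserve $\mu_i$. Assume that $S=T_0\times\dots\times T_k$ is ergodic for $\rho=\mu_0\times\dots\times\mu_k$, and that there is a constant $C$ with
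\begin{equation}\label{eq:dom}
\limsup_{n\to\infty}\nu(T_0^{-n}A_0\cap\dots\cap T_k^{-n}A_k)\le C\prod_{i=0}^k\mu_i(A_i)\qquad(A_0,\dots,A_k\in\cB).
\end{equation}
Then \eqref{eq:JE} holds for all bounded measurable $f_0,\dots,f_k$.
\end{Theorem}

\begin{proof}
Let $\Delta$ be the image of $\nu$ under $x\mapsto(x,\dots,x)$. Call a function on $X^{k+1}$ \emph{elementary} if it is constant on the cells of a product of finite measurable partitions of $X$. This class is closed under linear combinations, composition with $S$, and $G\mapsto|G|^2$. Summing \eqref{eq:dom} over the cells gives
\begin{equation}\label{eq:domG}
\limsup_{n\to\infty}\int S^nG\,d\Delta\le C\int G\,d\rho\qquad\text{for every elementary }G\ge0.
\end{equation}

By uniform approximation we may assume that each $f_i$ takes finitely many values. Then
\[
F(x_0,\dots,x_k)=\prod_{i=0}^kf_i(x_i)-\prod_{i=0}^k\int f_i\,d\mu_i
\]
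is elementary and $\int F\,d\rho=0$. We must show that $\frac1{N-M}\sum_{n=M}^{N-1}S^nF\to0$ in $L^2(\Delta)$.

Fix $H\ge1$ and put $F_H=\frac1H\sum_{j=0}^{H-1}S^jF$. Replacing $F$ by $F_H$ changes the average over $[M,N)$ by at most $2H\sup|F|/(N-M)$ at every point. Hence, by convexity and by \eqref{eq:domG} with $G=|F_H|^2$,
\[
\limsup_{N-M\to\infty}\int\Big|\frac1{N-M}\sum_{n=M}^{N-1}S^nF\Big|^2d\Delta
\le\limsup_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}\int S^n|F_H|^2\,d\Delta
\le C\int|F_H|^2\,d\rho.
\]
The right side tends to $0$ as $H\to\infty$, by von Neumann's theorem for $S$.
\end{proof}

\begin{Remark}
The proof works unchanged if the left sides of \eqref{eq:dom} and \eqref{eq:domG} are replaced by upper limits of averages over $[M,N)$. It therefore also gives (iv)$\Rightarrow$(i), the main implication of \cite[Theorem 2.1]{BS1}.
\end{Remark}

\section{Preparatory material on interval maps}\label{sec:prep}

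Throughout this section $(T,\mu,\cA)\in\tT$ is fixed. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$.

\subsection{Cylinders and entropy}
Replace the members of $\cA$ by their interiors, which discards a countable set. If $I\in\cA$ and $J$ is an interval, then $I\cap T^{-1}J$ is an interval or is empty, by monotonicity. By induction, the atoms of $\cA^n$ are disjoint intervals. They cover $[0,1]$ up to a null set, because $T$ preserves $\mu$. Write $\cA^n(x)$ for the atom containing $x$.

Since $T$ is ergodic and $\cA$ is a generator of finite entropy, the following classical theorem applies; see \cite[Section 6.2]{Pe} and, for countable partitions, \cite{Ch}.

\begin{Theorem}[Shannon--McMillan--Breiman]\label{thm:SMB}
The entropy $h(T)$ is finite, and $-\frac1n\log\mu(\cA^n(x))\to h(T)$ for $\mu$-almost every $x$.
\end{Theorem}

We need only its standard counting form.

\begin{Corollary}\label{cor:count}
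Let $r_n$ be positive integers with $r_n/n\to1$.
\begin{enumerate}[(a)]
\item If $a>h(T)$, then some family of at most $e^{an}$ atoms of $\cA^{r_n}$ has total $\mu$-measure $1-o(1)$.
\item If $a<h(T)$, then every family of $O(e^{an})$ atoms of $\cA^{r_n}$ has total $\mu$-measure $o(1)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:SMB}, the total measure of the atoms of $\cA^{r_n}$ of measure at least $e^{-tn}$ tends to $1$ if $t>h(T)$, and to $0$ if $t<h(T)$. For (a), take these atoms with $t=a$. For (b), choose $a<t<h(T)$; the family then has total measure at most $o(1)+O(e^{an})e^{-tn}=o(1)$.
\end{proof}

\subsection{Counting boundary points}
Boundaries are taken in $[0,1]$.

\begin{Definition}
Let $a>0$. A sequence $(E_n)$ of Borel sets is \emph{$a$-coarse} if there are sets $U_n\subset[0,1]$ with $O(e^{an})$ boundary points such that $\lambda(E_n\triangle U_n)\to0$.
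\end{Definition}

By Remark \ref{rem:equiv}, any equivalent probability measure can be used here in place of $\lambda$. Since $\partial(U\cap U')\subset\partial U\cup\partial U'$, \emph{the termwise intersection of finitely many $a$-coarse sequences is $a$-coarse}.

\begin{Lemma}\label{lem:key}
Let $A\in\cB$ and $a>0$.
\begin{enumerate}[(i)]
\item If $a>h(T)$, then $(T^{-n}A)$ is $a$-coarse.
\item If $a<h(T)$ and $(T,\mu,\cA)$ has property B with constant $c$, then for every $a$-coarse sequence $(E_n)$ and every finite measure $\eta\ll\lambda$,
\begin{equation}\label{eq:key}
\eta(E_n\cap T^{-n}A)\le c\,\eta(E_n)\mu(A)+o(1).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $m=\lfloor\sqrt n\rfloor$.

(i) As $\cA$ generates, there are sets $D_n\in\sigma(\cA^m)$ with $\mu(A\triangle D_n)\to0$. By invariance, $T^{-n}A$ differs by measure $o(1)$ from $T^{-n}D_n$, which is a union of atoms of $\cA^{n+m}$ (mod $0$). By Corollary \ref{cor:count}(a), we lose only measure $o(1)$ by keeping a suitable family of at most $e^{an}$ of these atoms. Their union has at most $2e^{an}$ boundary points.

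(ii) Take $U_n$ as in the definition, and let $V_n$ be the union of the atoms of $\cA^{n-m}$ contained in $U_n$. An atom that meets both $U_n$ and its complement, being an interval, contains a point of $\partial U_n$. There are thus $O(e^{an})$ such atoms, and Corollary \ref{cor:count}(b) gives $\mu(U_n\setminus V_n)\to0$. So $\mu(E_n\triangle V_n)\to0$. By \eqref{eq:B} with $l=n-m$,
\[
\mu(V_n\cap T^{-n}A)\le c\,\mu(V_n)\mu(A)+b_m,
\]
which proves \eqref{eq:key} for $\eta=\mu$.

Apply this case to the $a$-coarse sequence $(E_n\cap I)$, where $I$ is an interval, and take nonnegative linear combinations. This gives \eqref{eq:key} whenever $d\eta/d\mu$ is a nonnegative step function. Any density is within $\varepsilon$ of such a function in $L^1(\mu)$, and replacing it by that function changes each term of \eqref{eq:key} by at most $(1+c)\varepsilon$, uniformly in $n$. Let $\varepsilon\to0$.
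\end{proof}

\section{Uniform joint ergodicity of transformations in $\tT$}\label{sec:main}

We can now prove the main theorem.

\begin{Theorem}[Theorem \ref{intro:main} of the Introduction]\label{thm:main}
Let $(T_i,\mu_i,\cA_i)\in\tT$, $0\le i\le k$, have strictly increasing entropies and have property B for $i\ge1$. If $T_0\times\dots\times T_k$ is ergodic for $\mu_0\times\dots\times\mu_k$, then $T_0,\dots,T_k$ are uniformly jointly ergodic with respect to $(\nu;\mu_0,\dots,\mu_k)$ for every probability measure $\nu$ equivalent to $\lambda$.
\end{Theorem}

\begin{proof}
Let $c_j$ be the constant in property B for $T_j$, and fix $A_0,\dots,A_k\in\cB$. Given $1\le j\le k$, choose $a$ with $h(T_{j-1})<a<h(T_j)$. By Lemma \ref{lem:key}(i), the sequences $(T_i^{-n}A_i)$ with $i<j$ are $a$-coarse, and hence so is their intersection. Lemma \ref{lem:key}(ii), applied to $T_j$, gives
\begin{equation}\label{eq:step}
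\eta\Big(\bigcap_{i=0}^{j}T_i^{-n}A_i\Big)\le c_j\,\mu_j(A_j)\,\eta\Big(\bigcap_{i=0}^{j-1}T_i^{-n}A_i\Big)+o(1)
\end{equation}
for every finite measure $\eta\ll\lambda$. Take $\eta=\mu_0$ and combine these inequalities for $j=k,\dots,1$. Since $\mu_0(T_0^{-n}A_0)=\mu_0(A_0)$, we obtain \eqref{eq:dom} for the measure $\mu_0$, with $C=c_1\cdots c_k$. Theorem \ref{thm:crit} now gives \eqref{eq:JE} in $L^2(\mu_0)$, and Remark \ref{rem:equiv} gives it in $L^2(\nu)$.
\end{proof}

\section{Joint mixing}\label{sec:mix}

When the constants $c_j$ equal $1$, inequality \eqref{eq:step} becomes an asymptotic equality. This yields Theorem \ref{intro:mix} together with its weak mixing variant.

\begin{Theorem}\label{thm:mix}
Let $(T_i,\mu_i,\cA_i)\in\tT$, $0\le i\le k$, have strictly increasing entropies and be $\alpha$-mixing for $i\ge1$. For $B,A_0,\dots,A_k\in\cB$ and a probability measure $\nu$ equivalent to $\lambda$, put
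\[
d_n=\nu\Big(B\cap\bigcap_{i=0}^kT_i^{-n}A_i\Big)-\nu(B)\prod_{i=0}^k\mu_i(A_i).
\]
\begin{enumerate}[(i)]
\item If $T_0$ is mixing, then $d_n\to0$.
\item If $T_0$ is weakly mixing, then $\frac1{N-M}\sum_{n=M}^{N-1}|d_n|\to0$ as $N-M\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The proof of \eqref{eq:step} did not use ergodicity of the product. Here it holds with $c_j=1$, both for $A_j$ and for its complement, so it is an equality up to $o(1)$. Take $\eta=\nu(B\cap\,\cdot\,)$ and $g=d\eta/d\mu_0\in L^1(\mu_0)$. Combining the equalities for $j=k,\dots,1$ gives
\[
d_n=\Big(\int g\cdot T_0^n1_{A_0}\,d\mu_0-\mu_0(A_0)\int g\,d\mu_0\Big)\prod_{i=1}^k\mu_i(A_i)+o(1).
\]
For an indicator function in place of $g$, the expression in parentheses tends to $0$ in the sense of (i) if $T_0$ is mixing, and in the sense of (ii) if $T_0$ is weakly mixing. By linearity and approximation, the same holds for every $g\in L^1(\mu_0)$.
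\end{proof}

We end with an example that involves a map outside $\cT$.

\begin{Example}
Let $Q(x)=4x(1-x)$ and $d\mu_Q=dx/(\pi\sqrt{x(1-x)})$. The homeomorphism $x\mapsto\sin^2(\pi x/2)$ carries the tent map to $Q$, carries $\lambda$ to $\mu_Q$, and preserves the partition of $[0,1]$ into halves. So $Q$ belongs to $\tT$, is mixing, and has entropy $\log2$, while its invariant density is unbounded. The Gauss map $T_G$, with the Gauss measure $\mu_G$, belongs to $\cT$, is $\alpha$-mixing, and has entropy $\pi^2/(6\log2)>\log2$ (see \cite[Section 4.1]{BS1}). Therefore, for all $B,A_0,A_1\in\cB$,
\[
\lim_{n\to\infty}\lambda(B\cap Q^{-n}A_0\cap T_G^{-n}A_1)=\lambda(B)\,\mu_Q(A_0)\,\mu_G(A_1).
\]
\end{Example}

\end{document}
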